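\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\PMet}{{\sf PMet}}
\newcommand{\Bun}{{\sf Bun}}
\newcommand{\Hom}{{\sf Hom}}
\newcommand{\Aut}{{\sf Aut}}
\newcommand{\Hc}{{\sf H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\avg}{\operatorname{avg}}
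\newcommand{\op}{\mathrm{op}}
\newcommand{\db}{\bar\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\too}{\longrightarrow}

\title{Metric fibrations over spheres are algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the metric fibrations with compact fiber over the round sphere $S^n$. Their definition assumes no smoothness, but they turn out to be algebraic. For a compact Lie group $\G$ with a bi-invariant metric, Asao's metric $\G$-torsors over $S^n$ are equivalent to the Zariski locally trivial principal $\G$-bundles on the projective space $\PP^n_\R$ that satisfy an explicit curvature bound. We deduce that the metric fundamental group $\pi_1^m(S^n)$ is non-abelian for every $n\geq 2$. We also find a sharp threshold: some round sphere of radius $\rho$ is the fiber of a non-trivial metric fibration over the unit sphere $S^n$ if and only if $\rho\leq 1/4$. Over $S^2$ we list all such fibrations with $\rho=1/4$.
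\end{abstract}

\section{Introduction}

A {\it metric fibration} is a $1$-Lipschitz map $\pi : Z\too X$ such that, for all $p\in Z$ and $x\in X$, some point $p_x$ over $x$ satisfies $d(p,q)=d(\pi p,x)+d(p_x,q)$ for all $q$ over $x$. Leinster \cite{L} introduced this notion and proved that the magnitude of finite metric spaces is multiplicative in fibrations. Asao, Tajima and Yoshinaga \cite{ATY} lifted his formula to magnitude homology. Asao \cite{A} reduced the classification of metric fibrations over $X$ to that of the representations of a {\it metric fundamental group} $\pi_1^m(X)$, or equivalently to a \v{C}ech-type cohomology $\Hc^1(X;\G)$.

This leaves the problem of finding out what these objects are for a given space. Asao solved it for the vertex sets of cycle graphs. Kamiyama \cite{K} proved that all metric fibrations over a locally finite metric graph are trivial, in particular those over $S^1$, and asked which geometric conditions force triviality over geodesic spaces of higher dimension. We know of no non-trivial metric fibration over a geodesic space in the literature.

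In this paper, we solve the problem for the unit sphere $S^n$, $n\geq 2$, and compact fibers. Topological bundles over a sphere are classified by a homotopy group. In the metric setting the answer comes from algebraic geometry.

Let $\G$ be a compact Lie group with a bi-invariant metric that induces its topology. It is the group of real points of an algebraic group $\mathbf G$. Let $\Bun^\G$ be the groupoid of Zariski locally trivial principal $\mathbf G$-bundles on $\PP^n_\R$. Such a bundle is constant along each real line, so any two of its real fibers are canonically identified. This transport has a curvature (Definition \ref{curv}), and we write $\Bun^\G_{\leq 1}$ for the bundles whose curvature has norm at most $1$. Let $\PMet^\G_{S^n}$ be Asao's groupoid of $\G$-metric actions, which is equivalent to that of metric $\G$-torsors.

\begin{thm}[Corollary \ref{main}]\label{thmA}
Transport along real lines gives an equivalence of categories
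\[
\Bun^\G_{\leq 1}\simeq \PMet^\G_{S^n}.
\]
\end{thm}

Taking $\G=\Aut Y$, we obtain the classification for every compact fiber $Y$ whose isometry group is a Lie group, such as a compact Riemannian manifold. Other compact fibers are handled by an inverse limit (Remark \ref{limit}).

If the metric of $\G$ is Riemannian, then every algebraic bundle satisfies the curvature bound once this metric is multiplied by a small $\e$. On isomorphism classes, metric cohomology therefore becomes Zariski cohomology:
\[
\bigcup_{\e>0}\ \Hc^1(S^n;\e\G)/{\cong}\ \ =\ \ H^1_{\rm Zar}(\PP^n_\R,\mathbf G).
\]
For $\G=O(r)$, the right hand side consists of the positive definite quadratic bundles. On $\PP^2_\R$ these have been studied in connection with Parimala's counterexample to the quadratic analogue of Serre's conjecture \cite{P,KPS}.

Next we determine how large the fiber of a non-trivial fibration can be. Let $S^{r-1}_\rho$ be the round sphere of radius $\rho$, where $r\geq 2$. Let $k(n)$ be the least $k\geq 1$ for which there is a linear map $Q:\R^{n+1}\too M_k(\R)$ with $Q(x)^TQ(x)=|x|^2I$. It is finite by the theorem of Hurwitz and Radon, and $k(2)=k(3)=4$.

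\begin{thm}[Corollary \ref{spheres}]\label{thmB}
Consider the metric fibrations over $S^n$, $n\geq 2$, with fiber $S^{r-1}_\rho$.
\begin{enumerate}
\item If $\rho>1/4$, they are all trivial.
\item If $\rho\leq 1/4$ and $r\geq (n-1)k(n)$, there is a non-trivial one. If moreover $\rho<1/4$, there is an $n(n+3)/2$-parameter family of pairwise non-isomorphic ones.
\item If $\rho=1/4$ and $n=2$, there are exactly $\lfloor r/4\rfloor+1$ of them up to isomorphism.
\end{enumerate}
\end{thm}

For example, $S^2$ carries exactly one non-trivial metric fibration with fiber $S^3_{1/4}$. In Kamiyama's question, simple connectivity and constant positive curvature are thus not enough.

\begin{cor}[Corollary \ref{pi}]
For $n\geq 2$, the group $\pi_1^m(S^n)$ is non-abelian, and it has no non-trivial Lipschitz homomorphism to a compact abelian Lie group.
\end{cor}

The proof of Theorem \ref{thmA} starts from the fact that a triangle of height $\e$ over a geodesic has an excess of order $\e^2$ in the triangle inequality. This forces the derivative of a metric action, which is only bounded and measurable, to satisfy a differential equation. The equation is the integrability condition for a $\db$-operator on $\C^{n+1}\setminus 0$. Theorem \ref{thmB} comes from playing an upper bound for the second Chern number against the Riemann--Roch theorem.

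The passage between this equation and holomorphic bundles is a form of the Ward correspondence \cite{W}. The closest earlier work is Mason's \cite{M}. He describes smooth anti-self-dual connections on the space of oriented lines in $\RP^3$ by holomorphic bundles on $\CP^3$ with a Hermitian metric along $\RP^3$, discusses real structures, and constructs examples by the method of \cite{ADHM}. We borrow the use of holomorphic discs from \cite{LM,M}. For $n=2$, the connections that arise are transparent in the sense of \cite{Pa}. The triviality in the abelian case is, for smooth data, essentially the theorem of Berck and \'Alvarez Paiva on asymmetric projective metrics \cite{AP}. What is new here is that the metric axioms alone produce these structures, together with the exact curvature criterion and the sharp constant.

\section{Conventions}

In this section, we fix notation and state the results of \cite{A} that we use. Throughout, $n\geq 2$, $V=\R^{n+1}$, and $S^n\subset V$ has its geodesic distance.

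\subsection{Metric actions}

A {\it metric group} is a group with a bi-invariant metric, and we put $|g|=d(e,g)$. For three points of a metric space, we put $\delta(x,y,z)=d(x,y)+d(y,z)-d(x,z)$.

\begin{df}
A {\it $\G$-metric action} on a metric space $X$ is a family of elements $f_{xy}\in\G$, indexed by $x,y\in X$, such that
\[
f_{xx}=e,\qquad f_{yx}=f_{xy}^{-1},\qquad d(f_{yz}f_{xy},f_{xz})\leq \delta(x,y,z).
\]
A morphism $f\too f'$ is a family $\psi_x\in\G$ with $f'_{xy}\psi_x=\psi_yf_{xy}$. These form the groupoid $\PMet^\G_X$. An action is {\it trivial} if it is isomorphic to the constant family $e$, or equivalently if $f_{yz}f_{xy}=f_{xz}$ for all $x,y,z$.
\end{df}

\begin{thm}[{\cite[Sections 5--7]{A}}]\label{asao}
The groupoid $\PMet^\G_X$ is equivalent to the groupoid of $\G$-torsors over $X$, to $\Hc^1(X;\G)$, and to the groupoid $\Hom(\pi_1^m(X),\G)$ of $1$-Lipschitz homomorphisms and conjugations. If $Y$ is bounded and its isometry group $\Aut Y$ has the supremum metric, then $\PMet_X^{\Aut Y}$ is equivalent to the groupoid of metric fibrations over $X$ with fiber $Y$.
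\end{thm}

The fibration attached to $f$ is $X\times Y$ with the metric $d((x,p),(y,q))=d(x,y)+d(f_{xy}p,q)$.

\subsection{Compact metric groups}

From now on, $\G$ is a closed subgroup of $O(r)$ with a bi-invariant metric that induces its topology, and $\g$ is its Lie algebra.

\begin{lem}\label{norm}
\begin{enumerate}
\item There is a constant $C$ such that $\|g-h\|_{\op}\leq C\,d(g,h)$.
\item The limit $\|\xi\|=\lim_{t\downarrow 0}|\exp t\xi|/t\in[0,\infty]$ exists for $\xi\in\g$. It is convex, homogeneous, lower semicontinuous and conjugation invariant. Every smooth curve $H$ in $\G$ with $H(0)=e$ satisfies
\[
\|H'(0)\|\leq\liminf_{t\downarrow 0}\frac{|H(t)|}{t},\qquad |H(T)|\leq\int_0^T\|H^{-1}H'\|\,dt .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose $\e>0$ such that all rotation angles of $g$ are at most $\pi/3$ whenever $|g|\leq\e$. If $0<|g|\leq \e$ and $m=\lfloor\e/|g|\rfloor$, this applies to $g,g^2,\dots,g^m$. So the angles of $g$ are at most $\pi/(3m)\leq 2\pi|g|/(3\e)$. If $|g|>\e$, then $\|g-1\|_\op\leq 2|g|/\e$.

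(2) Let $N(\xi)$ be the supremum of $|d\chi_e(\xi)|$ over the smooth $1$-Lipschitz functions $\chi:\G\too\R$. Then $N$ has the four listed properties and satisfies the first inequality. By convolution, $g\mapsto|g|$ is a uniform limit of such functions $\chi$. Their class is translation invariant, so $N$ satisfies the second inequality too. Applying both to $H(t)=\exp t\xi$, we see that the limit exists and equals $N(\xi)$.
\end{proof}

\subsection{Algebraic bundles}

We write $\PP^n$ for the projective space of $V$ as a variety over $\R$, and $\RP^n\subset\CP^n$ for its real and complex points. Algebraic bundles and their morphisms are defined over $\R$.

Let $\mathbf G$ be the Zariski closure of $\G$. We recall from Chevalley's theory of compact groups that $\mathbf G(\R)=\G$, and that $\mathbf G$ is the stabilizer in $GL_r$ of a finite list $\tau$ of real tensors. We include the standard quadratic form in this list. A Zariski locally trivial principal $\mathbf G$-bundle is then the same as the following.

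\begin{df}
A {\it $\G$-bundle} is an algebraic vector bundle $E$ of rank $r$ on $\PP^n$ with a list of tensor fields $\tau_E$, such that Zariski locally there are frames in which $\tau_E=\tau$. We call these {\it $\G$-frames}. The $\G$-bundles and their isomorphisms form the groupoid $\Bun^\G$.
\end{df}

A line $\ell\subset\CP^n$ is a {\it jumping line} of $E$ if $E|_\ell$ is not a trivial vector bundle. By cohomology and base change, the other lines form a Zariski open set, over which the spaces $W_\ell=H^0(\ell,E)$ form an algebraic vector bundle $W$ (see \cite{OSS}). For points $x,y$ on such a line, the evaluation isomorphisms $E_x\cong W_\ell\cong E_y$ define the {\it transport} $t_{xy}:E_x\too E_y$. It preserves every tensor field of $E$, since regular functions on $\ell$ are constant.

\section{$\Bun^\G_{\leq 1}\too\PMet^\G_{S^n}$}

In this section, we show that the transport of a $\G$-bundle determines the bundle, and we decide when it is a metric action.

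\subsection{Transport along real lines}

The first assertion below is well known in the theory of quadratic bundles.

\begin{lem}\label{lines}
Let $E$ be a vector bundle on $\PP^n$ with a non-degenerate quadratic form that is positive definite at the real points. Then no real line is a jumping line. If tensor fields $\tau_E$ on $E$ admit a real $\G$-frame at each real point, then $(E,\tau_E)$ is a $\G$-bundle.
\end{lem}

\begin{proof}
On a real line, $E$ splits over $\R$ as $\bigoplus\OO(m_i)$. The form restricts on $\OO(m_i)$ to a non-zero section of $\OO(-2m_i)$, so $m_i\leq 0$. Self-duality gives $\sum m_i=0$, so all $m_i$ vanish.

For $o\in\RP^n$, let $U_o(E)$ be the set of $z\neq o$ such that the line $oz$ is not a jumping line. It is Zariski open and defined over $\R$. These sets cover $\PP^n$, because every complex point $z$ lies on a real line (the line through $z$ and $\bar z$, if $z$ is not real). The map $z\mapsto t_{oz}$ is regular on $U_o(E)$, and it carries a $\G$-frame at $o$ to a $\G$-frame over $U_o(E)$.
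\end{proof}

In particular, the $O(r)$-bundles are exactly the positive definite quadratic bundles of rank $r$.

\begin{prop}\label{ff}
Let $E$ and $E'$ be $\G$-bundles. Every family of $\tau$-preserving isomorphisms $\psi_x:E_x\too E'_x$, $x\in S^n$, that commutes with the transports comes from a unique isomorphism in $\Bun^\G$.
\end{prop}

\begin{proof}
We have $\psi_{-x}=\psi_x$, since $t_{x,-x}$ is the identity. The formula $t'_{oz}\psi_ot_{zo}$ defines a regular $\tau$-preserving isomorphism over $U_o(E)\cap U_o(E')$, which equals $\psi$ at the real points. These open sets cover $\PP^n$. As the real points are Zariski dense, the isomorphisms glue, and the result is unique.
\end{proof}

We isolate two properties that will be used in both directions. Let $f:\RP^n\times\RP^n\too\G$ be a map, which we view as a function $f_{ab}$ of non-zero vectors $a,b\in V$. For independent $a$ and $b$, we put
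\[
\omega(a,b)=f_{ab}^{-1}\,\partial_af_{ab}\ :\ V\too\g,
\]
provided that the differential $\partial_af_{ab}$ in the first variable exists.

\begin{df}
We call $f$ a {\it projective transport} if the following hold for all linearly dependent $a,b,c\in V\setminus 0$.
\begin{itemize}
\item[(T1)] $f_{bc}f_{ab}=f_{ac}$.
\item[(T2)] If $a,b,c$ are pairwise independent and $\omega(a,b)$ exists, then $\omega(a,c)$ exists and is equal to it.
\end{itemize}
\end{df}

Condition (T1) gives $f_{aa}=e$ and $f_{ba}=f_{ab}^{-1}$. Condition (T2) says that $\omega(a,b)$ depends only on $a$ and the line $ab$. For independent $a,b$ and $t\neq 0$, we obtain
\begin{align}
df_{ab}&=f_{ab}\,\omega(a,b)(da)-\omega(b,a)(db)\,f_{ab},\label{df}\\
\partial_b\big(f_{a+tb,\,a}\big)&=t\,f_{a+tb,\,a}\ \omega(a+tb,b).\label{db}
\end{align}
The first formula holds wherever $f$ is differentiable, and the second wherever its right hand side exists.

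Now let $E$ be a $\G$-bundle. Its transport is smooth on the compact manifold of real triples $(x,y,\ell)$ with $x,y\in\ell$, and so it is continuous on $\RP^n\times\RP^n$. Transport from one point gives a continuous $\G$-frame over $\RP^n$. Hence there is also a smooth one. We fix it and write $f^E_{xy}\in\G$ for the matrix of $t_{xy}$.

\begin{lem}
The map $f^E$ is a projective transport.
\end{lem}

\begin{proof}
Only (T2) needs a proof. Let $\ell$ be the line through $a,b,c$, and let $\ell'$ be its first infinitesimal neighborhood. The kernel of $E|_{\ell'}\too E|_\ell$ is a sum of copies of $\OO_\ell(-1)$, which has no cohomology. So a frame of $E|_\ell$ extends to a frame $u$ of $E|_{\ell'}$.

For $w\in V$, the line through $a+\e w$ and $b$ lies in $\ell'$ modulo $\e^2$. Thus $u$ trivializes $E$ along it, and $t_{a+\e w,b}=u(b)u(a+\e w)^{-1}$ modulo $\e^2$. The same holds for $c$. Therefore $t_{a+\e w,c}=t_{bc}\,t_{a+\e w,b}$ modulo $\e^2$, which is (T2).
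\end{proof}

\subsection{Curvature}

Let $f=f^E$, and put
\[
A(a,b)=\frac{d}{dt}\Big|_{t=0}f_{a+tb,\,a}=\omega(a,b)(b).
\]
A section $s$ along a geodesic $\gamma$ is constant under transport exactly when $s'+A(\gamma,\gamma')s=0$. Dividing \eqref{db} by $t$ and letting $t\to0$, we get $\partial_bA(a,b)=\omega(a,b)$.

Let $x,v,w\in V$ be orthonormal. We put $v(\theta)=v\cos\theta+w\sin\theta$ and $A(\theta)=A(x,v(\theta))$. Then $A(\theta+\pi)=-A(\theta)$, and for $u$ in the plane of $v$ and $w$ we have
\begin{equation}\label{omega}
\begin{aligned}
\omega(x,v(\theta))(u)&=A(\theta)\langle v(\theta),u\rangle+A'(\theta)\langle v'(\theta),u\rangle,\\
\partial_\theta\,\omega(x,v(\theta))(u)&=R(\theta)\langle v'(\theta),u\rangle,\qquad\text{where } R=A+A''.
\end{aligned}
\end{equation}

\begin{df}\label{curv}
The {\it curvature} of $E$ is $R(x;v,w)=A(0)+A''(0)$. We put $\kappa(E)=\sup\|R(x;v,w)\|$, the supremum being over all orthonormal triples. We denote by $\Bun^\G_{\leq1}$ the full subcategory of bundles with $\kappa(E)\leq 1$.
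\end{df}

A change of frame conjugates $A$ and adds a term that is linear in $v$. Such terms are killed by $1+\partial_\theta^2$. So $R$ is a well-defined endomorphism of $E_x$, and in computing it we may replace $A$ by its difference from any linear connection.

\begin{prop}\label{criterion}
The restriction of $f^E$ to $S^n$ is a $\G$-metric action if and only if $\kappa(E)\leq 1$.
\end{prop}

\begin{proof}
By (T1), only independent triples matter. Let $y=y(t)$, $0\leq t<\pi$, be a unit speed geodesic with $y(0)=x$, and let $z$ lie off its great circle. Put $H(t)=f_{zx}f_{yz}f_{xy}$, so that $H(0)=e$ and $|H(t)|=d(f_{yz}f_{xy},f_{xz})$. At $y$, take $v=y'$, and choose $w$ and $\theta\in(0,\pi)$ so that $v(\theta)$ points towards $z$. By (T2) and \eqref{omega},
\[
f_{xy}(H^{-1}H')f_{yx}=\omega(y,v(\theta))(v)-\omega(y,v)(v)=-\int_0^\theta R(\vartheta)\sin\vartheta\,d\vartheta .
\]
On the other hand,
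\[
\frac{d}{dt}\,\delta(x,y,z)=1-\cos\theta=\int_0^\theta\sin\vartheta\,d\vartheta .
\]
If $\kappa(E)\leq 1$, Lemma \ref{norm} (2) now gives $|H(t)|\leq\delta(x,y,z)$.

Conversely, suppose that this inequality always holds. The same lemma at $t=0$ gives $\|\int_0^\theta R\sin\vartheta\,d\vartheta\|\leq 1-\cos\theta$ for all $x,v,w$ and $\theta\in(0,\pi)$. We divide by $1-\cos\theta$ and let $\theta\to 0$. By lower semicontinuity, $\|R(x;v,w)\|\leq 1$.
\end{proof}

By Propositions \ref{ff} and \ref{criterion}, $E\mapsto f^E$ is a fully faithful functor $\Bun^\G_{\leq1}\too\PMet^\G_{S^n}$.

\section{$\Bun^\G_{\leq 1}\simeq\PMet^\G_{S^n}$}

In this section, we prove that every metric action on the sphere comes from an algebraic bundle.

\subsection{The differential equation of a metric action}

\begin{lem}\label{gauge}
Every $\G$-metric action on $S^n$ is isomorphic to a projective transport that is Lipschitz as a matrix-valued function on $S^n\times S^n$.
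\end{lem}

\begin{proof}
Fix $o\in S^n$. Replacing $f_{xy}$ by $f_{yo}f_{xy}f_{ox}$ as in \cite[Section 6.1]{A}, we may assume that $f_{ox}=e$ for all $x$. Then $|f_{xy}|\leq\delta(o,x,y)\leq 2d(x,y)$, and so
\[
d(f_{xy'},f_{xy})\leq\delta(x,y,y')+|f_{yy'}|\leq 4d(y,y').
\]
The same holds in the first variable, and $f$ is Lipschitz by Lemma \ref{norm} (1).

We have $\delta(x,y,-x)=0$, and hence $f_{y,-x}f_{xy}=f_{x,-x}$, for all $y$. Taking $y=o$ gives $f_{x,-x}=e$, and then $f_{y,-x}=f_{yx}$. So $f$ descends to $\RP^n\times\RP^n$.

Let $a,b,c\in S^n$ be linearly dependent. If two of them are proportional, (T1) is clear. Otherwise we can change signs so that $b$ is interior to the shortest arc from $a$ to $c$. Then $\delta(a,b,c)=0$, which gives (T1). The function $a'\mapsto\delta(a',b,c)$ is smooth near $a$, non-negative, and zero at $a$. Therefore
\[
f_{a'c}=f_{bc}f_{a'b}+O(|a'-a|^2),
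\]
which gives (T2).
\end{proof}

Let $f$ be a Lipschitz projective transport. By Rademacher's theorem, $\omega$ is defined almost everywhere, and it is measurable and locally bounded on $(V\setminus0)\times V$. Let $\omega_0,\dots,\omega_n$ be its components.

\begin{lem}\label{pde}
Put $z=a+ib$ and $\alpha=\frac12\sum_j\omega_j(a,b)\,d\bar z_j$. Then $\db\alpha+\alpha\wedge\alpha=0$ on $\{a\neq 0\}$, in the sense of distributions.
\end{lem}

\begin{proof}
The real and imaginary parts of the coefficients of this equation are
\[
\partial_{a_j}\omega_k-\partial_{a_k}\omega_j+[\omega_j,\omega_k]=0,\qquad \partial_{b_j}\omega_k=\partial_{b_k}\omega_j .
\]
For each fixed $b\neq0$, the first is the Maurer--Cartan equation of the locally Lipschitz map $a\mapsto f_{ab}$.

For the second, \eqref{db} shows that $f_{a+tb,a}\,\omega(a+tb,b)$ is the gradient in $b$ of the locally Lipschitz function $f_{a+tb,a}/t$. So its curl in $b$ vanishes. As $t\to0$, the first factor tends to $e$ locally uniformly, and the second tends to $\omega(a,b)$ in $L^1_{\rm loc}$. Hence the curl of $\omega$ in $b$ vanishes.
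\end{proof}

\subsection{Holomorphic frames}

We need the Koszul--Malgrange theorem for bounded measurable coefficients. The proof follows a standard pattern; see \cite{T,Go} for other regularity classes.

\begin{lem}\label{km}
Let $\alpha$ be a locally bounded measurable matrix-valued $(0,1)$-form on an open subset of $\C^N$, with $\db\alpha+\alpha\wedge\alpha=0$. Near each point there is a continuous invertible matrix function $h$, of class $W^{1,p}$ for all $p<\infty$, with $\db h+\alpha h=0$.
\end{lem}

\begin{proof}
After a dilation, we may work on the unit ball and assume that $\|\alpha\|_\infty$ is as small as we like. By H\"ormander's theorem \cite{H}, each $\db$-closed $L^2$ form of type $(0,q)$ on the ball, $q\geq1$, is $\db$ of an $L^2$ form whose norm is at most a constant times its own. Let $K_q$ be the orthogonal projection to closed forms, followed by the solution of least norm. It is a bounded operator. If $u$ is a $(0,1)$-form with $u,\db u\in L^2$, then
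\[
u=\db K_1u+K_2\db u,
\]
the two terms being the closed part of $u$ and its orthogonal complement.

By contraction, $h=I-K_1(\alpha h)$ has a solution in $L^2$, with $\|h-I\|_{L^2}\leq C\|\alpha\|_\infty$. Since $\db h\in L^2$, we have $h\in W^{1,2}_{\rm loc}$. Put $\eta=\db h+\alpha h$. The Leibniz rule and the hypothesis give $\db(\alpha h)=-\alpha\wedge\eta\in L^2$. Hence
\[
\eta=\alpha h-\db K_1(\alpha h)=-K_2(\alpha\wedge\eta),
\]
and $\eta=0$ because $\alpha$ is small.

Finally, we apply the interior elliptic estimates repeatedly to $\db(h-I)=-\alpha(h-I)-\alpha$. They give $\|h-I\|_{W^{1,p}}\leq C_p\|\alpha\|_\infty$ on the ball of radius $1/2$. Taking one $p>2N$, we see that $h$ is continuous and invertible there.
\end{proof}

\subsection{Construction of the bundle}

\begin{prop}\label{alg}
Every Lipschitz projective transport $f$ is the matrix of the transport of a $\G$-bundle, with respect to some $\G$-frames at the real points.
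\end{prop}

\begin{proof}
{\it Step 1: a bundle on $\C^{n+1}\setminus 0$.} For $z\neq0$, let $\Lambda(z)\subset\RP^n$ be the point or line spanned by $\re z$ and $\im z$. Put
\[
\E_z=\{u:\Lambda(z)\too\C^r\mid u(y)=f_{xy}u(x)\text{ for all }x,y\in\Lambda(z)\}.
\]
By (T1), evaluation at any point of $\Lambda(z)$ identifies $\E_z$ with $\C^r$. For $\lambda\in\C^*$, we trivialize $\E$ over $\{\re\lambda z\neq 0\}$ by evaluation at $\re\lambda z$. We write $s_\lambda$ for a section $s$ in this trivialization. The transition functions $f_{\re\lambda z,\re\mu z}$ are locally Lipschitz. Since $\Lambda(\lambda z)=\Lambda(z)=\Lambda(\bar z)$, the bundle $\E$ has an action of $\C^*$ and a conjugation $\sigma:\E_z\too\E_{\bar z}$, $u\mapsto\bar u$.

{\it Step 2: the holomorphic structure.} We define a connection by
\[
(\nabla s)_\lambda=ds_\lambda+\omega(a,b)(da)\,s_\lambda,\qquad\text{where }\lambda z=a+ib .
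\]
To check that these formulas agree, let $\mu z=a'+ib'$, so that $s_\mu=f_{aa'}s_\lambda$. If $\mu/\lambda$ is real, they agree by homogeneity. Otherwise $z\mapsto(a,a')$ is a real linear isomorphism, so $f$ is differentiable at $(a,a')$ for almost all $z$. By (T2), we have $\omega(a,a')=\omega(a,b)$ and $\omega(a',a)=\omega(a',b')$ almost everywhere. Then \eqref{df} gives $(\nabla s)_\mu=f_{aa'}(\nabla s)_\lambda$.

In the coordinates $\lambda z$, the $(0,1)$-part of $\nabla$ is $\db+\alpha$, with $\alpha$ as in Lemma \ref{pde}. We call a continuous section {\it holomorphic} if $\db+\alpha$ kills it as a distribution. Such sections lie in $W^{1,p}_{\rm loc}$ for all $p<\infty$, so the condition does not depend on $\lambda$. Locally they are the products of the matrix $h$ of Lemma \ref{km} with ordinary holomorphic functions. Thus $\E$ is a holomorphic vector bundle. Each $\lambda\in\C^*$ acts holomorphically, since it permutes the formulas that define $\nabla$.

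{\it Step 3: real lines.} Let $\Pi\subset V$ be a plane. By (T1), each $u\in\E_z$ with $z\in\Pi_\C\setminus0$ extends uniquely to the real line $\PP(\Pi)$. Evaluation at a fixed point of this line gives a continuous trivialization of $\E$ over $\Pi_\C\setminus 0$, and another fixed point changes it by a constant matrix. We claim that this trivialization is holomorphic.

Let $s$ be a local holomorphic section of $\E$. First consider a point $z_0=a_0+ib_0$ such that $a_0,b_0$ is a basis of $\Pi$. Choose smoothly a basis $e_1(P),e_2(P)$ of each plane $P$ near $\Pi$, with $e_1(\Pi)=b_0$. Then $(\zeta,P)\mapsto \zeta_1e_1(P)+\zeta_2e_2(P)=a+ib$, $\zeta\in\C^2$, is a smooth coordinate system near $z_0$. Put $\hat s=f_{a,e_1(P)}\,s_1$. Since $\omega(a,e_1(P))=\omega(a,b)$ by (T2), the derivative of $\hat s$ in the $\zeta$-directions is $f_{a,e_1(P)}(\nabla s)_1$ almost everywhere. So $\partial\hat s/\partial\bar\zeta=0$ as a distribution. As $\hat s$ is continuous, it is holomorphic in $\zeta$ for every $P$, including $\Pi$.

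The remaining points of $\Pi_\C\setminus0$ form the smooth real hypersurface $\im(\bar\zeta_1\zeta_2)=0$, which is removable for continuous functions by Morera's theorem. So every local holomorphic frame of $\E$ has a holomorphic matrix in our trivialization. This proves the claim.

{\it Step 4: descent.} Each orbit of $\C^*$ lies in some $\Pi_\C$. By Steps 2 and 3, the action $\C^*\times\E\too\E$ is continuous and separately holomorphic, and hence holomorphic. So $\E$ descends to a holomorphic bundle $E$ on $\CP^n$. By Step 3, $E$ is trivial on each real line, and its transport between real points is $f$.

The transition functions take values in $\G$, so the constant tensors $\tau$ define tensor fields $\tau_E$. These are holomorphic, because $\omega$ takes values in $\g$, which kills $\tau$. Since $\omega$ is real and $\omega(a,-b)=\omega(a,b)$, the function $\overline{s_1(a,-b)}$ is killed by $\db+\alpha$ whenever $s_1(a,b)$ is. Together with the $\C^*$-action, this shows that $\sigma$ is antiholomorphic. It also preserves $\tau_E$.

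By GAGA \cite{S} and Galois descent, $(E,\tau_E)$ is algebraic and defined over $\R$. Its fiber at a real point is $(\R^r,\tau)$, so it is a $\G$-bundle by Lemma \ref{lines}.
\end{proof}

\begin{cor}\label{main}
We have equivalences of categories
\[
\Bun^\G_{\leq 1}\simeq\PMet^\G_{S^n}\simeq\Hom(\pi_1^m(S^n),\G)\simeq\Hc^1(S^n;\G).
\]
\end{cor}

\begin{proof}
By Lemma \ref{gauge} and Proposition \ref{alg}, every metric action is isomorphic to some $f^E$. Then $\kappa(E)\leq1$ by Proposition \ref{criterion}. So our fully faithful functor is essentially surjective. The other equivalences are Theorem \ref{asao}.
\end{proof}

For a Riemannian metric on $\G$, the number $\kappa(E)$ is finite, and it is multiplied by $\e$ when the metric is. This gives the description of $H^1_{\rm Zar}(\PP^n_\R,\mathbf G)$ in the introduction.

\begin{rem}\label{limit}
Let $Y$ be any compact metric space. The group $\Aut Y$ is compact and metrizable, so by the Peter--Weyl theorem it is the inverse limit of a sequence of Lie quotients $\G_i$. By compactness, its metric is the supremum of the quotient metrics. An $\Aut Y$-metric action is therefore the same as a compatible sequence of $\G_i$-metric actions, and Corollary \ref{main} applies to each of them.
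\end{rem}

\section{Example}

In this section, we construct a non-trivial $O(r)$-bundle in every dimension, using a monad in the style of \cite{ADHM}. For an $O(r)$-bundle, we put $\kappa_0(E)=\sup\|R\|_\op$.

\begin{lem}\label{split}
Let $E$ be an $O(r)$-bundle. Each subspace of $H^0(E)$ spans a trivial orthogonal summand of $E$, whose rank is the dimension of the subspace.
\end{lem}

\begin{proof}
Inner products of global sections are constant. A section of norm zero vanishes at the real points, so it is zero. Hence the subspace has a basis that is orthonormal at every point.
\end{proof}

\begin{prop}\label{example}
There is an $O(r)$-bundle $C_n$ on $\PP^n$ with $r=(n-1)k(n)$ and $0<\kappa_0(C_n)\leq4$. Its jumping lines are the lines $ab$ with $\langle a,a\rangle\langle b,b\rangle=\langle a,b\rangle^2$, where the inner product is extended complex bilinearly.
\end{prop}

\begin{proof}
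Let $k=k(n)$, and let $Q$ be as in the introduction. We give the space of pairs $(p,q)\in{\rm Hom}(V,\R^k)\oplus\R^k$ the form $\tr(p^Tp)-q^Tq$. For complex $z\neq 0$, the map
\[
\iota(z):u\mapsto(\langle z,\cdot\rangle u,\ Q(z)u)
\]
is injective on $\C^k$, and its image $I_z$ is isotropic. So $E_z=I_z^\perp/I_z$ defines a non-degenerate quadratic bundle $E$ of rank $nk$. A pair $(p,q)$ lies in $I_z^\perp$ exactly when $p(z)=Q(z)^Tq$. For $x\in S^n$, each class in $E_x$ has a unique representative with $q=0$. Thus $(p,q)\mapsto p|_{x^\perp}$ is an isometry $E_x\cong{\rm Hom}(T_xS^n,\R^k)$, and $E$ is positive definite.

The bundle $I$ is $\OO(-1)^k$, so the sections of $E$ on a line $ab$ are the constant pairs in $I_a^\perp\cap I_b^\perp$. Since $E$ has degree $0$, the line jumps exactly when a non-zero section vanishes at $a$. This happens exactly when $\Gamma=\langle a,b\rangle-Q(b)^TQ(a)$ is singular. We have $\Gamma^T\Gamma=\langle a,a\rangle\langle b,b\rangle-\langle a,b\rangle^2$, which gives the jumping lines.

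Along a unit speed geodesic $\gamma$, a transported section $p$ is constant on the vectors normal to the plane of $\gamma$, and $p(\gamma')=Q(\gamma')^Tq$ with $q$ constant. As $\gamma''=-\gamma$, the Levi-Civita derivative of $p$ at $(\gamma,\gamma')=(x,v)$ is $-J_v\,p\,vv^T$, where $J_v=Q(x)^TQ(v)$. So, relative to the Levi-Civita connection, $A(x,v)p=J_v\,p\,vv^T$. Applying $1+\partial_\theta^2$, we obtain
\[
R(x;v,w)\,p=2J_v\,p\,(ww^T-vv^T)+2J_w\,p\,(vw^T+wv^T).
\]
The matrices $J_v$ and $J_w$ are orthogonal, so $\|R\|_\op\leq4$. Also $(Rp)(v)\neq0$ if $p(v)\neq 0$ and $p(w)=0$.

Finally, the pairs $(Q(\cdot)^Tq,\,q)$ give a $k$-dimensional space of global sections. We let $C_n$ be the orthogonal complement of the trivial summand that they span.
\end{proof}

\section{Classification for the case of spherical fibers}

In this section, we prove Theorem \ref{thmB}. We have $\Aut S^{r-1}_\rho=O(r)$ and $\|\xi\|=\rho\|\xi\|_\op$. By Corollary \ref{main}, the metric fibrations with this fiber correspond to the $O(r)$-bundles with $\kappa_0\leq1/\rho$.

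\subsection{The second Chern number}

Let $E$ be an $O(r)$-bundle on $\PP^2$. Let $M$ be the unit tangent bundle of $\RP^2$, which has volume $4\pi^2$. It projects to $\RP^2$, and also to the $2$-sphere $L$ of oriented real lines. Evaluation identifies the pullbacks of $E$ and $W$ to $M$. On this bundle we have the connection $d+\omega$, where $\omega=\omega(x,v)(dx)$.

\begin{lem}\label{descend}
The connection $d+\omega$ is the pullback of a connection on $W$ over $L$.
\end{lem}

\begin{proof}
Locally on $L$, choose a point $y(\ell)\in\ell$ smoothly, and trivialize $W$ by evaluation at $y$. By \eqref{df} and (T2), the gauge transformation $f_{xy}$ turns the connection form into $\omega(y,\ell)(dy)$. This holds where $x\neq y$, and then everywhere by continuity. The new form depends only on $\ell$.
\end{proof}

We put $|\xi|^2=\tr(\xi\xi^*)$, and write $\avg$ for the average over $M$.

\begin{prop}\label{chern}
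We have $|c_2(E)|\leq\frac1{16}\avg|R|^2$. If equality holds, then $A(\theta)$ contains only the frequencies $\pm1$ and $\pm3$.
\end{prop}

\begin{proof}
Each $\ell\in L$ is the oriented boundary of one hemisphere of its complexification. These closed hemispheres form a disc bundle $N\too L$ with $\partial N=M$. The map $N\too\CP^2$ is a diffeomorphism from the interior of $N$ onto $\CP^2\setminus\RP^2$.

The pullbacks of $E_\C$ and $W_\C$ to $N$ agree, and we compare two connections on this bundle. The first comes from $L$ by Lemma \ref{descend}. Its curvature $\Omega$ satisfies $\tr(\Omega\wedge\Omega)=0$, as $L$ is a surface. The second comes from a connection on $E_\C$ over $\CP^2$ whose restriction to $\RP^2$ is trivial in our smooth frame. Since $c_1(E)=0$, its curvature $\Omega_0$ satisfies $\int_N\tr(\Omega_0\wedge\Omega_0)=8\pi^2c_2(E)$. The Chern--Simons formula and Stokes' theorem give
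\[
8\pi^2|c_2(E)|=\Big|\int_M\tr\big(\omega\wedge d\omega+\tfrac23\,\omega\wedge\omega\wedge\omega\big)\Big|.
\]

The form $\omega$ involves only the two differentials of the base. So the cubic term vanishes, and only the part $d\theta\wedge\partial_\theta\omega$ of $d\omega$ contributes. By \eqref{omega}, the integrand is $\tr(AR)$ times the volume form of $M$, up to a global sign. Expand $A=\sum A_me^{im\theta}$, where $m$ is odd. Then $R=\sum(1-m^2)A_me^{im\theta}$, and since $A$ is skew-symmetric,
\[
|c_2(E)|=\tfrac12\avg\sum(m^2-1)|A_m|^2,\qquad \avg|R|^2=\avg\sum(m^2-1)^2|A_m|^2.
\]
For odd $m$ we have $(m^2-1)^2\geq 8(m^2-1)$, with equality only for $m=\pm1,\pm3$.
\end{proof}

\subsection{The sharp threshold}

\begin{prop}\label{gap}
Every non-trivial $O(r)$-bundle on $\PP^n$ has $\kappa_0\geq4$.
\end{prop}

\begin{proof}
First let $n=2$. By Lemma \ref{split}, we may assume that $H^0(E)=0$ and $r>0$. As $E$ is self-dual, $H^2(E)$ is dual to $H^0(E(-3))=0$. The Riemann--Roch theorem gives $r-c_2(E)=\chi(E)\leq0$. Hence
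\begin{equation}\label{chain}
r\leq c_2(E)\leq\tfrac1{16}\avg|R|^2\leq\tfrac1{16}\,r\,\kappa_0(E)^2,
\end{equation}
and $\kappa_0(E)\geq 4$.

For general $n$, a bundle with $\kappa_0<4$ is therefore trivial on every real plane. Any three real points lie in such a plane, so $t_{yz}t_{xy}=t_{xz}$ for all real $x,y,z$. The bundle is then trivial by Proposition \ref{ff}.
\end{proof}

\begin{prop}\label{rigid}
Every $O(r)$-bundle on $\PP^2$ with $\kappa_0\leq4$ is an orthogonal sum of a trivial bundle and copies of $C_2$. Moreover, $H^0(C_2)=0$.
\end{prop}

\begin{proof}
We may again assume that $H^0(E)=0$ and $r>0$. Then equality holds throughout \eqref{chain}. So $R^2=-16$ everywhere, and $A$ has only the frequencies $\pm1$ and $\pm3$.

We work on the oriented sphere $S^2$, and let $w$ be the rotation of $v$ by $\pi/2$. The part of $A$ of frequency $\pm1$ is linear in $v$, so it defines a metric connection $D$ on $E$. The remaining part is the tensor $B=-R/8$. In a local frame of $S^2$, write
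\[
B=S\cos3\theta+T\sin3\theta=\beta e^{3i\theta}+\bar\beta e^{-3i\theta}.
\]
As $B^2=-1/4$ for all $\theta$, the endomorphisms $2S$ and $2T$ are anticommuting orthogonal complex structures. So $E_x$ is a quaternionic inner product space, and $4$ divides $r$.

By Lemma \ref{descend}, the curvature of $d+\omega$ vanishes when one argument is the geodesic vector field. Fix $x$, and use a frame of $S^2$ whose covariant derivative vanishes at $x$. Evaluating the curvature on the horizontal lifts of $v$ and $w$ by means of \eqref{omega}, we get
\[
\big(F_D(v,w)+[B,B']\big)+\big(D_vB'-D_wB\big)=0,
\]
where $F_D$ is the curvature of $D$. The first bracket does not depend on $\theta$, since $[B,B']=3[S,T]$. The second contains only the frequencies $\pm2$ and $\pm4$. So both vanish. The positive frequencies give $3iD_v\beta=D_w\beta$. Replacing $(v,w)$ by $(w,-v)$ gives $3iD_w\beta=-D_v\beta$, and hence $D\beta=0$. Thus $B$ is parallel, and $F_D(v,w)=-3[S,T]$.

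Let $\widetilde E$ be another such bundle of the same rank. The linear maps $E_x\too \widetilde E_x$ that intertwine $B$ and $\widetilde B$ form a parallel subbundle of ${\rm Hom}(E,\widetilde E)$. It is flat by the formula for $F_D$. It contains an isometry at any given point, since quaternionic inner product spaces of equal dimension are isomorphic. As $S^2$ is simply connected, this isometry extends to a parallel section. The section intertwines $D+B$ with $\widetilde D+\widetilde B$, so it commutes with the transports. Hence $E\cong\widetilde E$ by Proposition \ref{ff}.

The bundle $C_2$ is non-trivial of rank $4$, and the complement of its global sections has rank divisible by $4$. So $H^0(C_2)=0$, and we can take $\widetilde E=C_2^{\oplus r/4}$.
\end{proof}

\begin{cor}\label{spheres}
The three assertions of Theorem \ref{thmB} hold.
\end{cor}

\begin{proof}
Assertion (1) is Proposition \ref{gap}. For (3), Proposition \ref{rigid} leaves the bundles $C_2^{\oplus j}\oplus\OO^{r-4j}$ with $0\leq j\leq r/4$, and they are distinguished by $\dim H^0$.

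For (2), let $E$ be the sum of $C_n$ and a trivial bundle of rank $r-(n-1)k(n)$. It is non-trivial, and $\kappa_0(E)\leq4$. For $g\in GL(V)$, the transport of $g^*E$ is $f^E_{ga,gb}$, so $\kappa_0(g^*E)$ is continuous in $g$. If $\rho<1/4$, then $\kappa_0(g^*E)\leq1/\rho$ for all $g$ near the identity.

By Proposition \ref{example}, the union of the jumping lines of $g^*E$ through $z$ is a hyperplane exactly when $\langle gz,gz\rangle=0$. So $g^*E$ determines the form $g^Tg$ up to a scalar. These forms depend on $n(n+3)/2$ parameters.
\end{proof}

\begin{cor}\label{pi}
If $\G$ is abelian, every $\G$-metric action on $S^n$ is trivial. The group $\pi_1^m(S^n)$ is non-abelian.
\end{cor}

\begin{proof}
If $\G$ is abelian, the complexification of a $\G$-bundle $E$ is a sum of line bundles. They are trivial on a real line, and hence trivial. So $E$ has a global frame, and $t_{yz}t_{xy}=t_{xz}$ for all $x,y,z$. The first assertion now follows from Corollary \ref{main}.

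The bundle $C_n$ gives a non-trivial $1$-Lipschitz homomorphism $\pi_1^m(S^n)\too\Aut S^{r-1}_{1/4}$. By the first assertion, the closure of its image is not abelian.
\end{proof}

\end{document}
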